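# The zero-order limit of the Mandelbrot set and Julia sets of fractional order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danca and Fečkan conjectured that the Caputo-like Mandelbrot set of order $q$, and the filled Julia set of order $q$ with $c=0$, become the classical Mandelbrot set as $q\downarrow0$. In this paper both conjectures are shown to be true from the outside and false from the inside. The two sets are compact and have capacity one, and their Green functions are within $10q^{1/3}$ of the classical one for small $q$. However, their boundaries become dense in open parts of the classical set. The limits of these boundaries in the main cardioid and in the period-two disc are determined exactly, and they differ for the two sets. It is also proved that the number of components of the fractional-order Mandelbrot set tends to infinity as $q\downarrow0$.

**Keywords:** Mandelbrot set of fractional order; Julia set of fractional order; Caputo-like difference; Green function; bifurcation delay

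## 1. Introduction

The iteration of $f_c(z)=z^2+c$ goes back to Fatou and Julia, and the basic theory of its parameter plane is due to Douady and Hubbard [1, 2] (see also [3]). Replacing the iteration by a Caputo-like difference equation of order $q$ gives a system that remembers its whole past.

The resulting Mandelbrot and Julia sets of Fractional Order (FO) were introduced by Danca and Fečkan [4]. They proved that the real points of the FO Mandelbrot set lie in $[-\Gamma(q)(\Gamma(q)+2),0]$, and left boundedness in $\mathbb C$ open. From computer images they conjectured that this set, and the FO filled Julia set with $c=0$, coincide with the Mandelbrot set of Integer Order (IO) for $q\downarrow0$.

The closest later work is [5, Propositions 2 and 3], where the two identities are stated and obtained by letting $q\downarrow0$ at a fixed iteration number $n$. This identifies the limiting recurrence, but not the limit of the sets, whose definition involves all $n$. Linear stability of equilibria is treated in [6, 7, 8], and asymptotic cycles in [9]. These works do not decide which of the orbits defining the sets are bounded.

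Here the limit of the sets themselves is studied. Boundedness in $\mathbb C$ is Proposition 1, and convergence from the outside is Proposition 2. The main result, Theorem 6, describes the failure of convergence inside, and Theorem 7 concerns disconnectedness. No computation is used.

The failure comes from a slow drift of the effective parameter, which makes an attracting cycle repelling. The main difficulty is to exclude that orbits keep following the repelling cycle. For maps without memory such bifurcation delay is known to occur, and has been studied through analytic slow solutions by Baesens [10] and by Fruchard and Schäfke [11]. That idea is adapted here to unbounded memory. So is the idea of selecting an invariant manifold by non-resonance rather than by growth rate [12].

The following notation is used:

- $\mathcal M$: Mandelbrot set of IO;
- $W_1=\{z-z^2:|z|<1/2\}$: its main cardioid;
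- $W_2=\{s:|s+1|<1/4\}$: its period-two disc;
- $\mathcal M_q$: Mandelbrot set of order $q$;
- $\mathcal K_q$: filled Julia set of order $q$ with $c=0$;
- $C$: a positive constant, independent of $q$ and $n$, which may change from line to line.

## 2. Mandelbrot set of integer order

Recall that $\mathcal M$ consists of the $s\in\mathbb C$ for which the sequence $f_s^n(0)$ is bounded. Three known properties are needed.

**P1.** For $s\in W_p$, $p=1,2$, the orbit of $0$ tends to an attracting cycle of period $p$, locally uniformly in $s$ [1].

**P2.** If the orbit of $0$ is finite, every cycle is superattracting or repelling [3, §14].

**P3.** If $f_{s_0}^{n}(0)$ is a repelling fixed point, with holomorphic continuation $\xi(s)$, then $f_s^{n}(0)-\xi(s)$ has a simple zero at $s_0$ [2, Chapter V].

Infinitely many real $s_0<-1$ satisfy P3 with $\xi(s)=(1-\sqrt{1-4s})/2$. Indeed, real parameters $s'$ with periodic critical point accumulate at $-2$. If $k$ is the period, then $f_s^{k+1}(0)-\xi(s)$ is negative at $s'$ and positive at $-2$, so it vanishes in between.

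For Green functions, Harnack's inequality and the two-constants theorem, see [13].

## 3. Fractional order Mandelbrot map

For $0<q\le1$, the solution of the Caputo-like initial value problem is [4]

$$z_n=z_0+\frac1{\Gamma(q)}\sum_{i=1}^n\frac{\Gamma(n-i+q)}{\Gamma(n-i+1)}\,(z_{i-1}^2+c).\tag{1}$$

To treat both conjectures together, fix $\sigma\in\{0,1\}$ and put

$$z_0=\sigma s,\qquad c=(1-\sigma)s,\qquad B_q=\{s\in\mathbb C:(z_n)\text{ is bounded}\}.$$

Thus $B_q=\mathcal M_q$ for $\sigma=0$, and $B_q=\mathcal K_q$ for $\sigma=1$.

Write $(1-t)^q=1-\sum_{j\ge0}h(j)t^{j+1}$ and $T_n=1-\sum_{j=0}^nh(j)$. Then $0\le h(j)\le h(0)=q$ and $T_n\ge0$. Relation (1) says that

$$\sum_n(z_n-z_0)t^n=t(1-t)^{-q}\sum_n(z_n^2+c)t^n.$$

Multiplication by $(1-t)^q$ gives

$$z_{n+1}=z_n^2+c+\sum_{j=0}^nh(n-j)z_j+T_nz_0.\tag{2}$$

The memory is therefore a convex combination of the past states.

For $q=0$, (2) gives $z_n=f_s^{n+\sigma}(0)$, so $B_0=\mathcal M$. For all $q\in[0,1]$ and $n\ge1$, $z_n$ is a monic polynomial in $s$ of degree $D_n=2^{n-1+\sigma}$.

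## 4. Properties of the FO sets

Let $r_n=\max_{j\le n}|z_j|$. Since $c=z_1$ or $c=0$, relation (2) yields

$$|z_{n+1}-z_n^2|\le2r_n\qquad(n\ge1-\sigma).\tag{3}$$

At the first $n$ with $|z_n|>3$ one has $r_n=|z_n|$, and so $|z_{n+1}|-3\ge4(|z_n|-3)$. By induction, $|z_n|$ then increases to infinity.

Put $\rho_n=\max(3,|z_n|)$. By (3), $1/3\le\rho_{n+1}/\rho_n^2\le5/3$ for $n\ge1$. Hence $D_n^{-1}\log\rho_n$ converges uniformly on $\mathbb C$ to a continuous subharmonic function $G_q$, and

$$\log(\rho_n/3)\le D_nG_q\le\log(3\rho_n)\qquad(n\ge1).\tag{4}$$

It follows that $G_q$ vanishes exactly on $B_q$. Outside $B_q$ it is locally a uniform limit of harmonic functions. By (3), $G_q(s)=\log|s|+o(1)$ at infinity. By the maximum principle, $\mathbb C\setminus B_q$ has no bounded component. This proves the following.

**Proposition 1.** *Let $0\le q\le1$. Then $s\in B_q$ if and only if $|z_n|\le3$ for all $n$. The set $B_q$ is a compact subset of $\{|s|\le3\}$, has connected complement and logarithmic capacity $1$, and has Green function $G_q$.*

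*Remark.* The escape radius $2$ used in [4] is too small in general. For $q=1$ and $c=-9/4$, the variable $z+1/2$ follows $u\mapsto u^2-2$ from $1/2$. Thus $c\in\mathcal M_1$, although $|z_1|>2$.

Next, let $0<q\le1/7$ and $s\in\mathcal M\cup B_q$. Denote by $\epsilon_n$ the distance between the $n$-th iterates of orders $q$ and $0$. As long as $\epsilon_0,\dots,\epsilon_n\le1$, these two orbits are bounded by $3$ and $4$, respectively. Then (2) gives
$$\epsilon_{n+1}\le7\epsilon_n+6qn.$$
By induction, $\epsilon_n\le q(7^n-n-1)\le1$ for $n\le N=\lfloor\log_7(1/q)\rfloor$. By (4), both $G_q(s)$ and $G_0(s)$ are at most
$$2^{1-N}\log12\le10q^{1/3}.$$

The function $G_q-G_0$ is subharmonic off $\mathcal M$, and $G_0-G_q$ is subharmonic off $B_q$. Both tend to $0$ at infinity. So $|G_q-G_0|\le10q^{1/3}$ everywhere.

Finally, $G_0$ is not harmonic on any disc centred on $\partial\mathcal M$, by the minimum principle. Hence neither is $G_q$ for small $q$, and the disc meets $\partial B_q$. One arrives at the positive part of the conjectures.

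**Proposition 2.** *For $0<q\le1/7$,*
$$\sup_{\mathbb C}|G_q-G_0|\le10q^{1/3}.$$
*As $q\downarrow0$, the equilibrium measure $\Delta G_q/2\pi$ of $B_q$ tends weakly to that of $\mathcal M$, and*
$$\max_{s\in B_q}\operatorname{dist}(s,\mathcal M)\to0,\qquad\max_{s\in\partial\mathcal M}\operatorname{dist}(s,\partial B_q)\to0.$$

## 5. Orbits of small order

### 5.1. Drifting cycles

Put $X(\nu)=(\nu+1)^{-q}$. By (A1) in the Appendix, $h$ extends holomorphically to $\Re\nu\ge-1/2$, and for small $q$

$$h(\nu)=q(\nu+1)^{-1-q}(1+O(q)),\qquad T_n=X(n)(1+O(q)).\tag{5}$$

This suggests comparing the orbit with solutions $\varphi_r(s,X)$, $r\in\mathbb Z/p$, of

$$\varphi_{r+1}=\varphi_r^2+c+Xz_0+\frac{1-X}{p}\sum_{r'}\varphi_{r'},\qquad0\le X\le1.\tag{6}$$

For $X=1$ these are cycles of $f_s$. Put $\lambda=\prod_r2\varphi_r$. Two branches are considered first.

**Branch A** ($\sigma=0$, $p=1$, $s\notin[0,\infty)$). Here
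$$\lambda=2\varphi=X-\sqrt{X^2-4s},$$
where the root has positive real part. One has
$$\partial_X\log|\lambda|=-\Re\,(X^2-4s)^{-1/2}<0,\qquad|\lambda(s,0)|=2|s|^{1/2}.$$
If $\lambda$ is real, then $s=X\varphi-\varphi^2$ is real, hence negative, and so $\lambda<0$.

**Branch B** ($\sigma=0$ or $1$, $p=2$, $s\in W_2\setminus\mathbb R$). Here $\varphi_0,\varphi_1$ are the roots of $\varphi^2+\varphi+\lambda/4=0$, where
$$\lambda=4s+2+2X\quad(\sigma=0),\qquad\lambda=2+X(4s+2)\quad(\sigma=1).$$
The number $\lambda$ is non-real or equals $2$, so the roots are distinct. By P1 they can be labelled so that $f_s^{n+\sigma}(0)-\varphi_n(s,1)\to0$.

Let $V$ be a closed disc of parameters allowed for one of these branches. The branch is holomorphic near $V\times[0,1]$, and

$$\lambda(s,X)\notin[0,1]\qquad\text{on }V\times[0,1].\tag{7}$$

Call a non-real $s$ an *exit parameter* if either $s\in W_1$ and $|s|>1/4$ (branch A), or $s\in W_2$ (branch B). Then $|\lambda(s,1)|<1<|\lambda(s,0)|$. The function $X\mapsto|\lambda|$ is monotone for A and convex for B. Hence there is $X_*(s)\in(0,1)$ such that $|\lambda|<1$ for $X>X_*(s)$ and $|\lambda|>1$ for $X<X_*(s)$.

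Put $\psi_n=\varphi_n(s,X(n))$ and $e_n=z_n-\psi_n$. Relation (2) becomes

$$e_{n+1}=2\psi_ne_n+e_n^2+\sum_{j=0}^nh(n-j)e_j+\varrho_n,\tag{8}$$

where
$$\varrho_n=\psi_n^2+c+\sum_{j=0}^nh(n-j)\psi_j+T_nz_0-\psi_{n+1}.$$

### 5.2. Distance to an analytic continuation of the past

Let $H$ be the Banach algebra of bounded continuous functions on $\Re\nu\ge-1/2$ that are holomorphic in the interior, with the supremum norm. By the Blaschke condition, such a function is determined by its values on any infinite arithmetic progression of non-negative integers.

So $H^p$, with the maximum norm, is an algebra of sequences: $(g_r)$ represents the sequence $j\mapsto g_{j\bmod p}(j)$. The shift $(Ey)_i=y_{i+1}$ has norm at most $1$ on it. For $n\ge0$ define

$$(L_ny)_i=y_{i+1}-2\psi_{n+i}\,y_i-\sum_{l=0}^ih(i-l)y_l.$$

In the Appendix it is proved from (7) that $\varrho\in H^p$, that $L_n$ is invertible on $H^p$, and that

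$$\|\varrho\|\le Cq,\qquad\|L_n\|+\|L_n^{-1}\|\le\Lambda,\tag{9}$$

uniformly for $s\in V$, $n\ge0$ and small $q$. No assumption on the size of $|\lambda|$ is involved.

Keep the true past $e_0,\dots,e_{n-1}$ and continue it by a sequence $y\in H^p$, whose first term $y_0$ is left free. The continued sequence satisfies (8) at all indices $\ge n$ exactly when

$$L_ny-y^2=R^n,\qquad R^n_i=\varrho_{n+i}+\sum_{l<n}h(n+i-l)e_l.\tag{10}$$

By (5) and (9),

$$\|R^n\|\le Cq+C\sum_{l<n}q(n-l)^{-1-q}|e_l|.\tag{11}$$

If $\|R\|\le1/(8\Lambda^2)$, the map $y\mapsto L_n^{-1}(R+y^2)$ sends the ball $\|y\|\le1/(4\Lambda)$ into itself and contracts by the factor $1/2$. Its fixed point is a $2\Lambda$-Lipschitz function of $R$ and vanishes for $R=0$.

When $R^n$ obeys this bound, denote the fixed point by $y^n$, and define the *defect*
$$d_n=e_n-y^n_0.$$

Suppose that $\|y^n\|+|d_n|$ is small. The sequence $Ey^n$ continues the past $e_0,\dots,e_{n-1},y_0^n$, which differs from the true past only in its last entry. Therefore
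$$L_{n+1}(Ey^n)-(Ey^n)^2=R^{n+1}-d_n\,h(\cdot+1).$$
The left side has norm at most $C\|y^n\|$. So $R^{n+1}$ is small and $y^{n+1}$ is defined. The Lipschitz property gives
$$\|y^{n+1}-Ey^n\|\le Cq|d_n|.$$
Subtracting the two versions of (8) at index $n$ gives
$$e_{n+1}-y^n_1=(2\psi_n+e_n+y_0^n+q)\,d_n.$$
Adding $y_1^n-y_0^{n+1}=O(q|d_n|)$, one obtains a recursion for the defect with no additive error.

**Proposition 3.** *There are $\delta_0,C>0$ such that the following hold for $s\in V$, $n\ge0$ and small $q$.*

*(i) If $\|R^n\|\le\delta_0$, then $y^n$ is defined and $\|y^n\|\le C\|R^n\|$.*

*(ii) If $y^n$ is defined and $\|y^n\|+|d_n|\le\delta_0$, then $y^{n+1}$ is defined, $\|y^{n+1}\|\le\|y^n\|+Cq|d_n|$, and*
$$d_{n+1}=(2\psi_n+\eta_n)\,d_n,\qquad|\eta_n|\le C(q+\|y^n\|+|d_n|).\tag{12}$$

### 5.3. Following and leaving the cycle

Since $X(n+1)-X(n)=O(q)$, a product of $p$ consecutive factors in (12) equals $\lambda(s,X(n))+O(q+\max|\eta_j|)$.

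*The attracting range.* Assume $|\lambda|<1$ on $V\times[X_1,1]$, where $0\le X_1<1$, and let $\theta<1$ exceed its maximum there. Given a small $\delta>0$, use P1 to choose $n_0\ge1$ with
$$|f_s^{n_0+\sigma}(0)-\varphi_{n_0}(s,1)|\le\delta\qquad\text{on }V.$$
For this fixed $n_0$, (11) gives $\|y^{n_0}\|=O(q)$. Hence $|d_{n_0}|\le2\delta$ for small $q$.

As long as $X(n)\ge X_1$, Proposition 3(ii) gives inductively
$$|d_n|\le C\delta\,\theta^{(n-n_0)/p},\qquad\|y^n\|\le\|y^{n_0}\|+Cq\sum_{j=n_0}^{n-1}|d_j|=O(q).$$
These bounds keep $\eta_n$ small, which closes the induction. Thus $|e_n|\le C\delta+O(q)$ in this range.

*The repelling range.* Let $s$ be an exit parameter and $0<X_1<X_2<X_*(s)$. Suppose that, for some fixed $n_0$ and a sequence $q\to0$, one has $|e_n|\le\varepsilon_0$ whenever $n\ge n_0$ and $X(n)\ge X_1$.

Since $\sum_{k\ge1}qk^{-1-q}\le2$, (11) and Proposition 3(i) give $\|y^n\|+|d_n|\le C\varepsilon_0+O(q)$ in this range. Take $\varepsilon_0$ small, independently of $n_0$. Then (12) applies. All its factors have modulus at least some $b\in(0,1)$, because $\lambda\ne0$. While $X_1\le X(n)\le X_2$, each product of $p$ consecutive factors has modulus at least some $\Theta>1$.

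Let $N_j$ be the last integer with $X(N_j)\ge X_j$. Then
$$|d_{N_1}|\ge|d_{n_0}|\;b^{N_2+p}\,\Theta^{(N_1-N_2)/p-2}.$$
As $q\to0$, $d_{n_0}$ tends to $f_s^{n_0+\sigma}(0)-\varphi_{n_0}(s,1)$. This is non-zero by P2, since $0<|\lambda(s,1)|<1$. Moreover,
$$N_1/N_2\sim(X_2/X_1)^{1/q}\to\infty.$$
So $|d_{N_1}|\to\infty$, a contradiction. The two arguments give the next statement.

**Proposition 4.** *Consider branch A or B.*

*(a) Suppose $|\lambda|<1$ on $V\times[X_1,1]$, with $0\le X_1<1$. For each $\varepsilon>0$ there is $n_0\ge1$ such that, for all small $q$, one has $|e_n|\le\varepsilon$ on $V$ whenever $n\ge n_0$ and $X(n)\ge X_1$.*

*(b) Let $s$ be an exit parameter and $0<X_1<X_*(s)$. There is $\varepsilon_0>0$ such that, for each $n_0$ and all small $q$, some $n\ge n_0$ satisfies $X(n)\ge X_1$ and $|e_n(s)|>\varepsilon_0$.*

### 5.4. The Julia set in the main cardioid

Let $\sigma=1$ and $p=1$. The multiplier now vanishes at $X=0$, so (7) fails and a direct estimate is used instead.

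Let $s$ range over a compact set $V\subset W_1\setminus[0,1/4)$. With $w=\sqrt X$ and $P=\sqrt{w^2-4s}$, equation (6) has the solution
$$\lambda=2\varphi=w(w-P),$$
which is Lipschitz in $w\in[0,1]$. Fix $\kappa\in(0,1]$ with $\Re P\ge\kappa$ on $V\times[0,1]$.

One has $w\,\partial_w\log|\lambda|=1-\Re(w/P)$. If $|\lambda|\ge1$, then $|1-P/w|\ge1$, so $\Re(w/P)\le1/2$ and $|\lambda|$ increases with $w$. Since $|\lambda|<1$ at $w=1$, this case cannot occur. Hence, for some $\theta<1$,

$$|\lambda|\le\theta,\qquad|\lambda|\le Cw,\qquad|1-\lambda|\ge1-w^2+\kappa w\ge\kappa.\tag{13}$$

Put $w_n=(n+1)^{-q/2}$ and $\lambda_n=2\psi_n$, with $\psi_n,e_n,\varrho_n$ defined as in (8). Note that
$$w_n-w_{n+1}\le qw_n^2,\qquad w_j\le w_n(n-j+1)^{q/2}\quad(j\le n).$$
For $j<n$ and $t=(j+1)/(n+1)$, (5) gives
$$h(n-j)(w_j-w_n)\le\frac{Cq\,w_n^3}{(n+1)\sqrt{t(1-t)}}.$$
The sum of these terms is $O(qw_n^3)$. Together with (5), (6) and the Lipschitz property of $\varphi$, this yields

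$$\sum_{j\le n}h(n-j)w_j=w_n(1-w_n^2)+O(qw_n^3),\qquad\varrho_n=O(qw_n^2).\tag{14}$$

Set $C_1=6/(1-\theta)$ and $\delta=\kappa/(4C_1)$. By P1, choose $n_0\ge1$ so that $|e_{n_0}|\le\delta^2/2$ on $V$ for small $q$. Assume inductively that $|e_j|\le\delta w_j$ for $n_0\le j\le n$, and put
$$u_j=\sum_{i\le j}h(j-i)e_i,\qquad v_j=e_j-\frac{u_{j-1}}{1-\lambda_{j-1}}.$$
The terms with $i<n_0$ contribute $O(q/(j+1))=O(qw_j^3)$ to $u_j$. Also $|h(k+1)-h(k)|\le Cq(k+1)^{-2}$, by Section A.2. So, for $n_0\le j\le n$,
$$|u_j|\le\delta w_j(1-w_j^2)+O(qw_j^3),\qquad|u_j-u_{j-1}|=O(qw_j).$$
By (8),
$$v_{j+1}=\lambda_j\Big(e_j-\frac{u_j}{1-\lambda_j}\Big)+e_j^2+\varrho_j=\lambda_j\big(v_j+O(qw_j)\big)+e_j^2+\varrho_j.$$
For small $q$, (13) and (14) give $|v_{j+1}|\le\theta|v_j|+2\delta^2w_j^2$, and $|v_{n_0}|\le\delta^2$. Since $w_j^2\le2^qw_{j+1}^2$, it follows that $|v_{n+1}|\le C_1\delta^2w_{n+1}^2$. Using (13) once more,
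$$|e_{n+1}|\le\frac{|u_n|}{|1-\lambda_n|}+|v_{n+1}|\le\delta w_n-\Big(\frac{\kappa\delta}2-C_1\delta^2-O(q)\Big)w_n^2\le\delta w_{n+1}.$$
The induction is complete, so the orbit is bounded.

**Proposition 5.** *Every compact subset of $W_1\setminus[0,1/4)$ lies in $\mathcal K_q$ for all small $q$.*

## 6. The FO Mandelbrot set and Julia set for $q\downarrow0$

Define the slit disc and the slit cardioid
$$S_0=\{|s|<1/4\}\setminus[0,1/4),\qquad S_1=W_1\setminus[0,1/4).$$

*Points of $S_\sigma$.* On $S_0$, branch A satisfies $|\lambda|\le2|s|^{1/2}<1$. Proposition 4(a) with $X_1=0$, and Proposition 5, show that each compact subset of $S_\sigma$ lies in $B_q$ for small $q$.

*Points of the slit.* For real $s>0$, every term $z_{i-1}^2+c$ in (1) is at least $\min(s,s^2)$, and the sum of the coefficients diverges. Thus $s\notin B_q$, as noted in [4] for $\sigma=0$. Every point of $[0,1/4]$ is a limit both of such $s$ and of points of $S_\sigma$. Its distance to $\partial B_q$ therefore tends to $0$.

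*Exit parameters.* Let $s_0$ be one, and let $U=\{|s-s_0|<r\}$ be a small disc whose closure consists of exit parameters. The function $\lambda(\cdot,X_*(s_0))$ is non-constant, hence open. So there is $s_1$ with $|s_1-s_0|<r/2$ and $X_*(s_1)<X_*(s_0)$. Fix $X_1$ strictly between these two values.

Let $U'=\{|s-s_0|<3r/4\}$. Choose a closed disc $V_1\subset U'$ about $s_1$ with $|\lambda|<1$ on $V_1\times[X_1,1]$. Let $N$ be the last integer with $X(N)\ge X_1$.

Suppose that $U\cap\partial B_q=\emptyset$ along a sequence $q\to0$. Then $G_q$ is non-negative and harmonic on $U$. By Proposition 4(a), $|z_N(s_1)|\le C$, so $D_NG_q(s_1)\le C$ by (4). Harnack's inequality gives $D_NG_q\le C$ on $U'$. By (4) again,
$$|e_n|\le C\quad\text{on }U',\qquad1\le n\le N.$$

Given $\varepsilon>0$, Proposition 4(a) also gives $|e_n|\le\varepsilon$ on $V_1$ for $n_0\le n\le N$. The functions $e_n$ are holomorphic in $s$, so the two-constants theorem yields
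$$|e_n(s_0)|\le C\varepsilon^{\omega}\qquad(n_0\le n\le N),$$
with $C$ and $\omega>0$ independent of $\varepsilon$. For small $\varepsilon$ this contradicts Proposition 4(b). Hence $\operatorname{dist}(s_0,\partial B_q)\to0$.

The exit parameters, the slit and $\partial W_1\subset\partial\mathcal M$ together form a dense subset of $\overline{W_1\cup W_2}\setminus S_\sigma$. Distance functions are $1$-Lipschitz, so the convergence is uniform on this compact set. With Proposition 2, the main result follows.

**Theorem 6.** *Let $(B_q,S)$ be either $(\mathcal M_q,S_0)$ or $(\mathcal K_q,S_1)$.*

*(i) Every compact subset of $S$ lies in the interior of $B_q$ for all small $q$.*

*(ii) As $q\downarrow0$, $\operatorname{dist}(s,\partial B_q)\to0$ uniformly for $s\in\partial\mathcal M\cup\big(\overline{W_1\cup W_2}\setminus S\big)$.*

*Consequently, every Hausdorff limit of $\partial B_q$ as $q\downarrow0$ meets $\overline{W_1\cup W_2}$ exactly in $\overline{W_1\cup W_2}\setminus S$. This set has area $3\pi/8$ for $\mathcal M_q$ and $\pi/16$ for $\mathcal K_q$. In particular, neither $\partial\mathcal M_q$ nor $\partial\mathcal K_q$ tends to $\partial\mathcal M$ along any sequence $q\downarrow0$.*

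*Remark.* The cycle becomes repelling at $n\approx X_*(s)^{-1/q}$. For the values $q=10^{-15}$ and $n\le30$ used in [4], one has $1-X(n)<4\cdot10^{-15}$, so those images cannot show the effect. The radius $1/4$ agrees with the linear stability condition of [6, 7] for the equilibrium $-\sqrt{-c}$ as $q\downarrow0$.

Connectedness is considered next. Let $\sigma=0$, use branch A, and take a real $s_0<-1$ with $f_{s_0}^{n_0}(0)=\varphi(s_0,1)$, as in Section 2. On a small closed disc $V$ about $s_0$ one has $|\lambda|>1$ for all $X\in[0,1]$, and $|\lambda|>2$ for $X$ near $0$.

By (11), $y^{n_0}$ is defined on $V$ and is $O(q)$. As the limit of the contraction iteration, it is holomorphic in $s$, and by uniqueness it respects complex conjugation. The defect $d_{n_0}(s)$ tends uniformly to $f_s^{n_0}(0)-\varphi(s,1)$. By P3 and Rouché's theorem it has exactly one zero $s_q$ near $s_0$. This zero is simple and real, and $s_q\to s_0$. At $s_q$ one has $e_n=y^{n_0}_{n-n_0}=O(q)$ for all $n\ge n_0$, so $s_q\in\mathcal M_q$.

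Fix a small $\delta$, then a small $q$, and let $s\ne s_q$ be real and close to $s_q$. While $|d_n|\le\delta$, Proposition 3(ii) shows inductively that $|d_n|$ grows geometrically. Hence $\sum|d_j|\le C\delta$ and $\|y^n\|=O(q)$. Beyond an index depending only on $q$, the growth factor is at least some $\Theta>2$.

So there is a first $N\ge n_0$ with $|d_N|>\delta$, and
$$|s-s_q|\,\Theta^N\le C_q,\qquad|z_N(s)-z_N(s_q)|\ge\delta/2.$$

Suppose that a real neighbourhood of $s_q$ lies in $\mathcal M_q$. There $|z_N|\le3$, and $\deg z_N=2^{N-1}$. Bernstein's inequality for polynomials gives $|z_N'|\le C_q'2^N$ on a smaller real neighbourhood. Thus
$$\delta/2\le C_q'\,2^N|s-s_q|\le C_qC_q'\,(2/\Theta)^N.$$
As $s\to s_q$, the first inequality forces $N\to\infty$, and the second then fails. Hence real escaping parameters accumulate at $s_q$.

A real escaping parameter separates the real points of $\mathcal M_q$ on its two sides. Indeed, by Proposition 1 it can be joined to infinity in $\mathbb C\setminus\mathcal M_q$. By symmetry, this path can be folded into the closed upper half-plane. There it would meet the folded image of any continuum in $\mathcal M_q$ joining two such points, which is impossible.

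Applying this to $2m-1$ different parameters $s_0$ gives at least $m$ components for all small $q$.

**Theorem 7.** *The number of connected components of $\mathcal M_q$ tends to infinity as $q\downarrow0$. In particular, $\mathcal M_q$ is disconnected for all small $q$.*

## Conclusion and open problems

The questions of [4] considered here have the following answers.

- The FO Mandelbrot set is bounded in $\mathbb C$, by a constant independent of $q$.
- Both conjectures hold for Green functions and equilibrium measures. Every Hausdorff limit of $\mathcal M_q$ or $\mathcal K_q$ lies in $\mathcal M$ and contains $\partial\mathcal M\cup W_1\cup W_2$.
- Both conjectures fail for boundaries and interiors. Escaping points become dense in $W_2$, and for $\mathcal M_q$ also in the part of $W_1$ outside $\{|c|<1/4\}$.
- The FO Mandelbrot set is disconnected for small $q$.

The following are not proved here:

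- that $\mathcal M_q$ and $\mathcal K_q$ become dense in the other interior components of $\mathcal M$, which is all that is missing for Hausdorff convergence of the filled sets;
- the existence or the value of the limit of the area of $\mathcal M_q$;
- disconnectedness for every $q\in(0,1)$.

## Appendix. Proof of (9)

All norms are taken on $H$. Identities between elements of $H$ need only be checked at the non-negative integers.

### A.1. Convolutions

For $0<\alpha\le1/4$ put
$$h_\alpha(\nu)=\frac{\alpha\,\Gamma(\nu+1-\alpha)}{\Gamma(1-\alpha)\Gamma(\nu+2)},\qquad T(\nu)=\frac{\Gamma(\nu+2-q)}{\Gamma(1-q)\Gamma(\nu+2)}.$$
Then $\sum_jh_\alpha(j)t^{j+1}=1-(1-t)^\alpha$, $h=h_q$, and $T(n)=T_n$. The function $\Gamma'(w)/\Gamma(w)-\log w$ is bounded on $\Re w\ge1/4$. Integrating it gives, uniformly on $\Re\nu\ge-1/2$,

$$h_\alpha(\nu)=\alpha(\nu+1)^{-1-\alpha}(1+O(\alpha)),\qquad T(\nu)=X(\nu)(1+O(q)).\tag{A1}$$

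Let $F$ be bounded and continuous on $-1/2\le\Re u\le n+1/2$ and holomorphic inside. The Abel–Plana formula reads
$$\sum_{\substack{0\le j\le n\\ j\equiv r'\,(p)}}F(j)=\frac1p\int_{-1/2}^{n+1/2}F(u)\,du+\int_{\mathbb R}\omega_1(y)F(-\tfrac12+iy)\,dy+\int_{\mathbb R}\omega_2(y)F(n+\tfrac12+iy)\,dy.$$
The weights are $O(e^{-2\pi|y|/p})$ and depend only on $p$, $r'$ and $r=n\bmod p$. The formula follows from the residue theorem for $F(u)/\big(p(e^{2\pi i(u-r')/p}-1)\big)$, after separating the limit $-F/p$ in the upper half-plane.

Take $F(u)=a(n-u)g(u)$ with $a,g\in H$. On the right side keep the weights fixed, replace $n$ by a complex $\nu$, and integrate along the segment
$$u=-\tfrac12+t(\nu+1),\qquad0\le t\le1.$$
All arguments stay in the half-plane, and
$$|\nu-u+1|\ge\big(\tfrac12+(1-t)|\nu+1|\big)/\sqrt2.$$
The two vertical integrals are bounded by $C\|a\|\|g\|$. So each such partial convolution extends to an operator on $H$, and

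$$|a(\nu)|\le A\beta|\nu+1|^{-1-\beta},\quad0<\beta\le1\quad\Longrightarrow\quad\text{its norm is at most }CA.\tag{A2}$$

Let $K_\alpha$ be the operator obtained for $a=h_\alpha$ and $p=1$. Let $K^{rr'}$ be those obtained for $a=h_q$ and general $p$. The segment integrals agree up to the factor $1/p$, so

$$\|K_\alpha\|\le C,\qquad\|K^{rr'}-K_q/p\|\le Cq.\tag{A3}$$

### A.2. Commutators

The difference $h_\alpha(\nu+1)-h_\alpha(\nu)=-(1+\alpha)h_\alpha(\nu)/(\nu+2)$ is $O(\alpha|\nu+1|^{-2})$. The operator $(E-1)K_\alpha$ equals $\alpha E$ plus convolution with this difference. Also,
$$(EK_\alpha-K_\alpha E)g=g(0)\,h_\alpha(\cdot+1).$$
Hence, by (A2),

$$\|(E-1)K_\alpha\|+\|EK_\alpha-K_\alpha E\|\le C\alpha.\tag{A4}$$

Let $\Phi\in H$ satisfy $|\Phi'(\nu)|\le Cq/|\nu+1|$. This holds for $X(\nu+n)$ and for $\varphi_r(s,X(\nu+n))$, uniformly in $n\ge0$ and $s\in V$. On the segment above,
$$|\Phi(u)-\Phi(\nu+\tfrac12)|\le Cq\log(1/t),\qquad|h(\nu-u)|\,|du|\le Cq\,\frac{dt}{1-t}.$$
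The product is integrable on $(0,1)$. The differences $\Phi(\nu+\frac12)-\Phi(\nu)$ and $\Phi(\nu+1)-\Phi(\nu)$ are $O(q)$, and so are the vertical integrals. Therefore, with $\Phi$ acting by multiplication,

$$\|K_q\Phi-\Phi K_q\|+\|E\Phi-\Phi E\|\le Cq.\tag{A5}$$

Since $K_q1=1-T$, relations (A1), (A3) and (A5) give
$$K^{rr'}[\varphi_{r'}(s,X)]=\frac{1-X}p\,\varphi_{r'}(s,X)+O(q)\quad\text{in }H.$$
The values of $X(\nu)$ lie within $O(q)$ of $[0,1]$, where (6) holds by analytic continuation. Substitution in the definition of $\varrho$ proves $\|\varrho\|\le Cq$. The bound on $\|L_n\|$ follows from (A3).

### A.3. A commutative limit algebra

Suppose the bound on $L_n^{-1}$ fails. Then there are $q_i\to0$, $s_i\to s\in V$ and $n_i$ in a fixed class $n_*$ modulo $p$, for which the inverses do not exist or their norms tend to infinity.

Consider the Banach algebra of bounded sequences of operators on $H$, modulo the sequences tending to $0$ in norm. Let $\mathbf e$, $\mathbf k$ and $\mathbf x$ be the classes of $E$, of $K_{q_i}$, and of multiplication by $(\nu+n_i+1)^{-q_i}$. By (A4) and (A5), they generate a commutative closed unital subalgebra $\mathfrak A$, and
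$$(\mathbf e-1)\mathbf k=0.$$

Every character $\chi$ of $\mathfrak A$ sends each generator into $[0,1]$. Since $[0,1]$ is polynomially convex, it suffices to show that the value $\zeta$ of $\chi$ at the generator satisfies $|Q(\zeta)|\le\max_{[0,1]}|Q|$ for every polynomial $Q$.

*The generator $\mathbf x$.* The values of the multiplying functions approach $[0,1]$ uniformly. So $\|Q(\mathbf x)\|\le\max_{[0,1]}|Q|$.

*The generator $\mathbf e$.* For $b\notin(-\infty,0]$, the operator
$$Jg(\nu)=\frac1{2i}\int_{\Re w=1/2}\frac{b^{-w}g(\nu+w)}{\sin\pi w}\,dw$$
is bounded on $H$ and commutes with $E$. The residue at $w=1$ gives $(E+b)J=E$. Thus $(1-J)/b$ is the inverse of $E+b$. Since $\|E\|\le1$, the spectrum of $E$ lies in $[0,1]$. Hence the spectral radius of $Q(\mathbf e)$ is at most $\max_{[0,1]}|Q|$.

*The generator $\mathbf k$.* It is equivalent to treat $1-\mathbf k$. Generating functions give
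$$K_\alpha K_\beta=E(K_\alpha+K_\beta-K_{\alpha+\beta}).$$
By (A4), $(1-\mathbf k)^m$ is therefore the class of $1-K_{mq_i}$. For $Q(x)=\sum Q_mx^m$, the element $Q(1)-Q(1-\mathbf k)$ is then represented by convolution with
$$\sum_{m\ge1}Q_mh_{mq}(\nu)=q(\nu+1)^{-1-q}\big(Q'(X(\nu))+O_Q(q)\big),\qquad q=q_i.$$
By (A2),
$$\|Q(1-\mathbf k)\|\le|Q(1)|+C\max_{[0,1]}|Q'|,$$
with $C$ independent of $Q$. Apply this to $Q^m$, take $m$-th roots and let $m\to\infty$. This gives the required bound.

### A.4. Inversion

By Runge's theorem, multiplication by $\varphi_r\big(s_i,(\nu+n_i+1)^{-q_i}\big)$ defines an element $\varphi_r(s,\mathbf x)\in\mathfrak A$. Its value at $\chi$ is $\varphi_r(s,\chi(\mathbf x))$. By (A3), the class of $(L_{n_i})$ is the $p\times p$ matrix over $\mathfrak A$ given by
$$(\mathbf Ly)_r=\mathbf e\,y_{r+1}-2\varphi_{n_*+r}(s,\mathbf x)\,y_r-\frac{\mathbf k}p\sum_{r'}y_{r'}.$$

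Write $\hat e,\hat k,\hat x\in[0,1]$ for the values of a character at the generators. Then $\hat e=1$ or $\hat k=0$.

For $p=1$,
$$\chi(\det\mathbf L)=(\hat e-\hat k)-\lambda(s,\hat x),\qquad\hat e-\hat k\in[0,1].$$
For $p=2$, using $\varphi_0+\varphi_1=-1$,
$$\chi(\det\mathbf L)=(2\varphi_0+\hat k/2)(2\varphi_1+\hat k/2)-(\hat e-\hat k/2)^2=\lambda(s,\hat x)-\hat e^{\,2}.$$

By (7), neither expression vanishes. By Gelfand's theorem $\det\mathbf L$ is invertible in $\mathfrak A$, so $\mathbf L$ is invertible. Hence there are uniformly bounded operators $A_i$ on $H^p$ with $A_iL_{n_i}\to1$ and $L_{n_i}A_i\to1$ in norm. For large $i$ the operators $L_{n_i}$ are therefore invertible, with uniformly bounded inverses. This contradiction proves (9). ∎
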